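# TeV leptoquarks in supersymmetric grand unification without fast proton decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a TeV scalar leptoquark can belong to an R parity conserving supersymmetric grand unified theory. Perturbativity leaves two candidates, $S_1$ and $\tilde R_2$, and we construct a four-dimensional SU(5) model for each. The main result concerns $S_1$, which ordinarily makes the proton decay rapidly. An anomaly-free U(1) and a chain of two light lepton doublets keep its quark-lepton coupling of order one and suppress its diquark coupling by $({\rm TeV}/M_G)^2$. For generic superpotential and Kähler couplings, the leptoquark sector adds no baryon number violating operator below dimension six. With a Peccei-Quinn Higgs sector the whole theory has none. Neither a cancellation among Yukawa couplings nor a light gravitino is needed. The price is several mass splittings of the doublet-triplet kind. We also derive a sharp one-loop bound relating the leptoquark and leptoquarkino masses.

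---

The high $Q^2$ excess once reported at HERA [1] disappeared with more data. Leptoquarks are still sought at the LHC, however, and the weak singlet $S_1$ is a standard explanation of the anomalies in $b\to c\tau\nu$ [2]. Deshpande and Dutta [3] showed that the doublet $\tilde R_2$ preserves supersymmetric gauge unification if it comes with the rest of a $\mathbf{10}+\overline{\mathbf{10}}$. They stopped short of a unified group, because the $\mathbf{10}$ couples antisymmetrically in flavor and a light $\mathbf{15}$ produces a Landau pole. For $S_1$ the obstacle is worse. SU(5) ties its quark-lepton coupling to a diquark coupling, and together these destroy the proton.

Several remedies are known in four dimensions. Dvali decouples the light triplet from quarks and leptons altogether [4]. Fornal and Grinstein place quarks and leptons in different multiplets, using large representations and tuned parameters [5]. Doršner and Saad keep the leptoquark couplings and cancel the diquark couplings by three fine-tuned matrix relations [6]. In the related problem of R parity violation, mixing leptons with a Higgs doublet suppresses baryon number violation by one power of the weak scale over the unification scale $M_G$ [7]. Giudice and Rattazzi [8] note that this can be improved, but the surviving couplings are tied to the down quark Yukawa couplings and to neutrino masses. Their own solution uses a superheavy $\mathbf{15}$ and holomorphy. As they point out, the Kähler potential restores the unwanted coupling at first order in the gravitino mass, so gravity mediation needs a further suppression.

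In this paper we obtain two powers of ${\rm TeV}/M_G$ from a symmetry that can be gauged, and we control the Kähler potential as well as the superpotential. The ingredients are borrowed: split multiplets [5,9], mixing with light doublets [7] and a Froggatt-Nielsen chain [10]. To our knowledge their combination is the first four-dimensional SU(5) theory in which symmetry protects the proton from an unsuppressed $S_1$, even with a weak scale gravitino.

We first determine which leptoquarks can be light, by the perturbativity argument of Refs. [3,11]. A leptoquark superfield needs its conjugate to give the fermion a mass. The pair adds $\Delta b=(\Delta b_1,\Delta b_2,\Delta b_3)$ to the one-loop coefficients:

$$
\begin{array}{lll}
S_1(\bar3,1,\tfrac13):(\tfrac25,0,1),& \tilde R_2(3,2,\tfrac16):(\tfrac15,3,2),&\tilde S_1(\bar3,1,\tfrac43):(\tfrac{32}5,0,1),\\[3pt]
R_2(3,2,\tfrac76):(\tfrac{49}5,3,2),& S_3(\bar3,3,\tfrac13):(\tfrac65,12,3).&
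\end{array}
$$

Put the new fields and the superpartners at 2 TeV, where Standard Model running gives $\alpha_a^{-1}\simeq(57.0,31.2,11.9)$. At $M_G=10^{16}$ GeV,

$$\alpha_a^{-1}(M_G)\simeq(26.3,\,26.5,\,25.9)-4.65\,\Delta b_a .\tag{1}$$

Further matter only lowers these values. Thus $\tilde S_1$, $R_2$ and $S_3$ meet a Landau pole, and only $S_1$ and $\tilde R_2$ remain.

Let $\bar S$ be the $S_1$ superfield and $S$ its conjugate, and write $W\supset y\,QL\bar S+\delta\,u^cd^c\bar S$. Scalar exchange gives a four-fermion coefficient $C=y_{11}\delta_{11}^*/m_S^2$, and

$$\Gamma(p\to\pi^0e^+)\simeq \frac{m_p}{32\pi}A^2W_0^2|C|^2 .$$

We take $W_0\simeq0.13\ {\rm GeV}^2$ [12] and a QCD running factor $A\simeq1.4$. The limit $\tau>2.4\times10^{34}$ yr [13] then requires

$$|y_{11}\delta_{11}|\lesssim2\times10^{-25}\,(m_S/2\ {\rm TeV})^2 .\tag{2}$$

For $y\sim1$, one power of $2\ {\rm TeV}/M_G=2\times10^{-13}$ fails by twelve orders of magnitude. Two powers suffice.

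Our starting point is SU(5) with matter parity, three families $\mathbf{10}_i+\bar{\mathbf 5}_i$, Higgs fields $H,\bar H$, and an adjoint with $\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3)$. We call this the parent theory. We add the fields of Table 1, which carry a new U(1) charge $q$. The parent fields have $q=0$. Since the charged fields form conjugate pairs, the U(1) has no anomaly. It may be gauged, with a coupling small enough that kinetic mixing does not affect Eq. (1). We assume that only the singlets $N,\bar N$ break it, at the TeV scale. The most general new renormalizable terms are

$$
\begin{aligned}
W={}&\sum_{k=1}^2\Big[\bar\psi_k(\mathcal M_k+\lambda_k\Sigma)\psi_k+\bar\Delta_k(\mathcal M'_k+\lambda'_k\Sigma)\Delta_k\Big]+\sqrt2\,h_i\,\mathbf{10}_i\bar\psi_2\bar\Delta_1+\mu_NN\bar N\\
&+N\big(\kappa_j\psi_1\bar{\mathbf 5}_j+\kappa\,\psi_2\bar\psi_1+\kappa'\Delta_1\bar\Delta_2\big)+\bar N\big(\bar\kappa\,\psi_1\bar\psi_2+\bar\kappa'\Delta_2\bar\Delta_1\big).
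\end{aligned}\tag{3}
$$

We also admit every allowed nonrenormalizable term, in both $W$ and the Kähler potential $K$.

The parameter $\mu_N$ is of order a TeV. The other masses are adjusted in the same way as the Higgs mass of minimal SU(5). In $\bar\psi_k=(D^c_k,\ell_k)$ the doublet has a TeV mass $m_k=\mathcal M_k-3\lambda_kv$, while the triplet has a mass $M_k\simeq5\lambda_kv\sim M_G$. In $\Delta_k,\bar\Delta_k$ the splitting is reversed. The triplets, denoted $S_{(k)},\bar S_{(k)}$, are light, and the doublets have masses $M'_k\sim M_G$.

Up to signs, the Yukawa term in Eq. (3) contains

$$h_i\big(Q_i\ell_2+u^c_iD^c_2\big)\bar S_{(1)} .$$

Neither $\ell_2$ nor $D_2^c$ is an ordinary particle, so everything depends on how they mix with the families. Define

$$\mu=\kappa\langle N\rangle,\qquad\bar\mu=\bar\kappa\langle\bar N\rangle,\qquad\kappa_j\langle N\rangle=\omega c_j,$$

with $\omega>0$ and $\sum_j|c_j|^2=1$. The massless doublets obey

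$$m_1\ell_1+\bar\mu\,\ell_2+\omega c_jL_j=0,\qquad m_2\ell_2+\mu\,\ell_1=0 .$$

Hence

$$\ell_1=-\frac{m_2\,\omega\,c_jL_j}{m_1m_2-\mu\bar\mu},\qquad \ell_2=\frac{\mu\,\omega\,c_jL_j}{m_1m_2-\mu\bar\mu}.\tag{4}$$

The antitriplets obey the same equations with $m_k\to M_k$ and $L_j\to d^c_j$. Normalizing the massless fields gives, up to phases,

$$y_{ij}=\frac{h_ic_j\,\mu\omega}{\sqrt{|m_1m_2-\mu\bar\mu|^2+\omega^2(|\mu|^2+|m_2|^2)}},\qquad \delta_{ij}\simeq h_ic_j\,\frac{\mu\omega}{M_1M_2}.\tag{5}$$

For $m_1=m_2=\mu=\omega$ and $\bar\mu=0$ we find $y_{ij}=h_ic_j/\sqrt3$, with arbitrary flavor directions $h_i$ and $c_j$. The diquark coupling is $4\times10^{-26}h_ic_j$ for $\mu=\omega=2$ TeV and $M_k=10^{16}$ GeV. With the couplings evaluated at the TeV scale, Eq. (2) becomes

$$|y_{11}h_1c_1|\,\frac{|\mu|\omega}{m_S^2}\lesssim5\,\frac{|M_1M_2|}{10^{32}\ {\rm GeV}^2},\tag{6}$$

which allows couplings of order one.

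We now show that loops and Planck suppressed operators cannot undo this suppression. Integrate out the superheavy fields, and give baryon number $B=1/3$ to every light triplet and $B=-1/3$ to every light antitriplet. The claim is the following. *The only $B$ violating operators of dimension five or less that respect the Standard Model group, matter parity and the U(1) are $QQQL$ and $u^cu^cd^ce^c$, made of family fields alone.*

An operator of dimension five or less has at most four fields in $W$ or three in $K$. Color invariance and $B\neq0$ then require exactly three triplets or three antitriplets. In $W$ one colorless field may accompany them. Adding superderivatives or field strengths raises the dimension to six or more. The colorless fields are:

- the odd doublets $L,\ell_k$ with $Y=-1/2$ and $\bar\ell_k$ with $Y=1/2$;
- the even Higgs doublets;
- the odd singlet $e^c$ with $Y=1$;
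- the even neutral singlets $N,\bar N$.

Take first three triplets in $W$. These are $Q$ (odd, $Y=1/6$) or $S$ (even, $Y=-1/3$). The product $QQQ$ is odd with $Y=1/2$, so it needs $L$ or $\ell_k$. The product $QQS$ is even and neutral, so it stands alone or with $N$ or $\bar N$. The product $QSS$ is odd with $Y=-1/2$, so it needs $\bar\ell_k$. Finally $SSS$ needs an even field with $Y=1$, and there is none.

Take next three antitriplets in $W$. These are $u^c$ (odd, $Y=-2/3$), $d^c$ (odd, $Y=1/3$) or $\bar S$ (even, $Y=1/3$), all weak singlets. Their product must be even with $Y=0$, or else odd with $Y=-1$ and accompanied by $e^c$. The only solutions are $u^cd^c\bar S$ and $u^cu^cd^ce^c$.

In $K$ the available triplets are $Q$, $u^{c\dagger}$, $d^{c\dagger}$, $S$ and $\bar S^\dagger$. Three hypercharges add to zero only as $(\frac16,\frac16,-\frac13)$ or $(\frac23,-\frac13,-\frac13)$. Matter parity then selects $QQS$, $QQ\bar S^\dagger$, $u^cd^cS^\dagger$, $u^cd^c\bar S$ and their conjugates.

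Table 2 collects these products. One of dimension $d$ and charge $q$ needs at least $|q|$ singlets to become invariant, which raises its dimension to $d+|q|$. This is at least six for every entry except the two neutral ones, and the claim follows.

The new sector does not contribute to the two neutral operators in the effective superpotential either. A tree graph with neutral external legs contains no charged line, and loops do not renormalize $W$ [14].

The counting also survives supersymmetry breaking, provided the hidden sector is neutral under the U(1) and matter parity. Soft terms then arise by giving $\theta$ dependence to the coefficients of the same operators. Apart from the two neutral operators, every $B$ violating vertex still carries $1/M^2$, with $M$ a superheavy mass. The resulting four-fermion amplitudes are $1/M^2$ times functions of couplings and ratios of light masses. In particular the term $K\supset u^cd^c\bar S/M$ is forbidden. It would give $\delta\sim m_{3/2}/M$, and it is the analogue of the term that limits the model of Ref. [8]. A cancellation imposed on Yukawa couplings does not by itself remove it. Here gravity mediation and gauge mediation are both allowed.

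The two neutral operators are the familiar problem of the parent theory, and leptoquark loops can now dress them as gaugino loops do. We remove them with a Peccei-Quinn symmetry $P$, following Ref. [15]. Add a second Higgs pair $H',\bar H'$, and assign

$$
\begin{aligned}
&P(\mathbf{10})=1,\qquad P(\bar{\mathbf 5},\bar\psi,\bar H')=2,\qquad P(\psi,H)=-2,\\
&P(\Delta,H')=3,\qquad P(\bar\Delta,\bar H)=-3,\qquad P(\Sigma,N,\bar N)=0 .
\end{aligned}\tag{7}
$$

This respects Eq. (3) and the ordinary Yukawa couplings. The superheavy Higgs masses now join $H$ to $\bar H'$ and $H'$ to $\bar H$, and we adjust both doublet pairs to be light. To balance the extra doublets we add a third light triplet pair, from $\Delta_3,\bar\Delta_3$ with $q=\pm4$.

The enumeration above is unchanged, because the new doublets are even and every triplet $S$ still has $q\ge2$. Both $QQQL$ and $u^cu^cd^ce^c$ have $P=5$. If $P$ is broken only by a TeV mass $\mu_0H\bar H$, their coefficients are at most of order $\mu_0/M^2$. *In this version all baryon number violation is suppressed by $1/M^2$.*

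Gauge unification is preserved. Beyond the minimal supersymmetric spectrum there are equally many light doublet and triplet pairs, so $\Delta b_a=2$ without $P$ and $\Delta b_a=3$ with it. Equation (1) gives $\alpha_G^{-1}\simeq17$ and $12$. The one-loop SU(5) coefficient above $M_G$ is $+1$ or $+3$, so the coupling stays perturbative up to the Planck scale.

Thresholds are equally simple. Minimal SU(5) fixes the colored Higgs mass through $3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}$, and $M_X^2M_\Sigma$ through $5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}$ [16]. Doublet and triplet pairs drop out of the second combination and enter the first with opposite coefficients $\pm12/5$. The only change is therefore

$$M_{H_C}\to M_{H_C}\,\frac{\prod(\text{new triplet masses})}{\prod(\text{new doublet masses})}.\tag{8}$$

As usual, $M_X$ can be raised by lowering $M_\Sigma$, which offsets the larger $\alpha_G$ in gauge mediated proton decay.

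The cost of the construction is four mass adjustments beyond the usual one, or six with $P$. We do not explain them. They are radiatively stable, and they survive supersymmetry breaking under the same assumption on the hidden sector as in minimal SU(5) [17]. They also differ from a cancellation in $\delta$, because proton stability does not depend on their precision. By Eq. (5), a detuned doublet only weakens $y$, and a detuned triplet only makes the leptoquark heavier.

We turn to $\tilde R_2$, the case of Ref. [3]. Here it is enough to adapt the superheavy $\mathbf{15}$ of Ref. [8] to a theory with conserved R parity. Add to the parent theory the even fields $\Phi(\mathbf{10})$, $\chi(\mathbf{15})$ and their conjugates, with

$$W=\tfrac1{\sqrt2}(g_{ij}\Phi+f_{ij}\chi)\,\bar{\mathbf 5}_i\bar{\mathbf 5}_j+\bar\chi(M_\chi\chi+\lambda\Sigma\Phi)+\mu_\Phi\bar\Phi\Phi .\tag{9}$$

The matrix $g$ is antisymmetric and $f$ is symmetric. A phase symmetry of $\bar\Phi$, broken only by $\mu_\Phi$, keeps a complete $\mathbf{10}+\overline{\mathbf{10}}$ light.

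The $\mathbf{10}$ and $\mathbf{15}$ share only the component $(3,2,\frac16)$. Its light combination is $R=\cos\theta\,R_\Phi-\sin\theta\,R_\chi$, with $\tan\theta=5\lambda v/2M_\chi$. The coefficient of $d^c_iL_jR$ is

$$g_{ij}\cos\theta-f_{ij}\sin\theta ,\tag{10}$$

which is an arbitrary $3\times3$ matrix. This includes the first generation coupling that Ref. [3] could not embed. The $\mathbf{15}$ is superheavy and causes no Landau pole below $M_G$.

For this model we impose $X=5(B-L)-4Y$ and, like Ref. [3], ignore neutrino masses. The fields $(\mathbf{10},\bar{\mathbf 5},H,\bar H,\Phi,\chi)$ have $X=(1,-3,-2,2,6,6)$. Adding charges shows that a neutral operator of dimension five or less containing $\Phi$ or $\bar\Phi$ is of one of three kinds.

- It is $\Phi H^3$ or $\bar\Phi\bar H^3$. These have no invariant component with light fields.
- It is $\Phi\bar\Phi H\bar H$, whose light components conserve $B$.
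- It is built from $\Phi,\bar\Phi,\bar{\mathbf 5}$ and their conjugates alone. Give the leptoquark, diquark and dilepton in $\Phi$ the values $B=\frac13,\frac23,0$. Then $B=X/15-2Y/5$ on all these fields, so $B$ is conserved.

Again the leptoquark sector adds no $B$ violation below dimension six.

Let us now consider the spectrum. Ref. [3] used a singlet and numerical running to make the leptoquark lighter than its fermionic partner. We can determine how far gauge interactions alone go. Take a pair with fermion mass $M_F$, common soft mass $m^2$ and bilinear soft term $B_FM_F$. Neglect Yukawa couplings and $D$-terms. The lighter scalar has

$$m_-^2=M_F^2+m^2-|B_F|M_F .$$

Let $m^2=m_0^2$ and $B_F=0$ at a scale $Q_0$, and put $t=\ln(Q_0/Q)$. With $C_a$ the quadratic Casimirs, the one-loop equations are [18]

$$\frac{dB_F}{dt}=\frac2\pi\sum_aC_a\alpha_a\tilde M_a,\qquad\frac{dm^2}{dt}=\frac2\pi\sum_aC_a\alpha_a|\tilde M_a|^2,\tag{11}$$

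up to a sign convention for $B_F$. The gaugino masses run as $\tilde M_a\propto\alpha_a$. Since $\alpha_a^{-1}$ is linear in $t$, integration gives

$$B_F=\sum_au_a\tilde M_a(0),\qquad m^2=m_0^2+\sum_aw_a|\tilde M_a(0)|^2,$$

$$u_a=\frac{2C_at}{\pi}\,\alpha_a(t),\qquad w_a=\frac{C_at}{\pi}\,\alpha_a(t)\Big[1+\frac{\alpha_a(t)}{\alpha_a(0)}\Big].$$

The Cauchy-Schwarz inequality yields $|B_F|^2\le4\rho\,(m^2-m_0^2)$, where $4\rho=\sum_au_a^2/w_a$. Minimizing $m_-^2$ over $|B_F|$ then gives

$$m_-^2\ge m_0^2+(1-\rho)M_F^2,\qquad\rho=\frac t\pi\sum_a\frac{C_a}{\alpha_a^{-1}(0)+\alpha_a^{-1}(t)} .\tag{12}$$

This holds for arbitrary gaugino masses. Equality is reached for $\tilde M_a(0)\propto u_a/w_a$ and $|B_F|=2\rho M_F$.

So the scalar can be the lighter state without any singlet, but only by a limited amount. For $\tilde R_2$ with $m_0^2\geq0$, running from $M_G$ gives $\rho\simeq0.68$ and $m_-\gtrsim0.56\,M_F$. Low scale mediation with $t=5$ gives $\rho\simeq0.11$ and $m_-\gtrsim0.94\,M_F$.

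The $S_1$ model has distinctive signatures. Its leptoquark coupling is left-handed and of rank one, so a single combination of lepton flavors takes part. The coupling $u^ce^cS$ is suppressed by the U(1). At least one more triplet mixes with the leptoquark and decays through it, and the leptoquarkinos give the same final states with missing energy. There are two vector-like lepton doublets, which also couple to a quark and a leptoquark. By Eq. (6), their mixing masses cannot lie far above $m_S$ if the first generation couplings are large. If the U(1) is gauged, its boson couples to the lepton doublet $c_jL_j$. We have not attempted a flavor fit or a two-loop study of unification.

In conclusion, both scalar leptoquarks allowed by perturbative supersymmetric unification can be embedded in four-dimensional SU(5). For $\tilde R_2$ the flavor obstruction of Ref. [3] is removed. For $S_1$ an anomaly-free symmetry allows a quark-lepton coupling of order one while suppressing the diquark coupling by two powers of the unification scale, for generic couplings and with a gravitino as heavy as the superpartners. With the Peccei-Quinn Higgs sector, proton decay starts at dimension six. Explaining the mass splittings remains open.

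---

**Table 1.** Fields added in the $S_1$ model, for $k=1,2$. The parent fields have $q=0$.

| Field | SU(5) | Matter parity | $q$ | Light part |
|---|---|---|---|---|
| $\bar\psi_k,\ \psi_k$ | $\bar{\mathbf 5},\ \mathbf 5$ | odd | $k,\ -k$ | doublets $\ell_k,\ \bar\ell_k$ |
| $\Delta_k,\ \bar\Delta_k$ | $\mathbf 5,\ \bar{\mathbf 5}$ | even | $k+1,\ -k-1$ | triplets $S_{(k)},\ \bar S_{(k)}$ |
| $N,\ \bar N$ | $\mathbf 1,\ \mathbf 1$ | even | $1,\ -1$ | both |

**Table 2.** All $B$ violating products of dimension five or less allowed by the Standard Model group and matter parity, with singlet factors omitted. The last column is the least dimension of a U(1) invariant completion.

| Product | In | $\lvert q\rvert$ | Least dimension |
|---|---|---|---|
| $QQS,\ u^cd^c\bar S$ | $W$ | $\ge2$ | 6 |
| $QQQ\ell_k$ | $W$ | $k$ | $5+k$ |
| $QSS\bar\ell_k$ | $W$ | $\ge3$ | 8 |
| $QQS,\ QQ\bar S^\dagger,\ u^cd^cS^\dagger,\ u^cd^c\bar S$ | $K$ | $\ge2$ | 7 |
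| $QQQL,\ u^cu^cd^ce^c$ | $W$ | 0 | 5 (6 with $P$) |

---

[1] C. Adloff et al. (H1), hep-ex/9702012; J. Breitweg et al. (ZEUS), hep-ex/9702015.

[2] I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik and N. Košnik, arXiv:1603.04993, and references therein.

[3] N. G. Deshpande and B. Dutta, *Leptoquark explanation of HERA anomaly in the context of gauge unification*, OITS-634 (1997).

[4] G. Dvali, Phys. Lett. B **287**, 101 (1992); B **372**, 113 (1996); G. Dvali, M. Ettengruber, A. Jankowsky and T. Zhang, arXiv:2611.03783.

[5] B. Fornal and B. Grinstein, arXiv:1706.08535.

[6] I. Doršner and S. Saad, arXiv:2404.09021.

[7] L. J. Hall and M. Suzuki, Nucl. Phys. B **231**, 419 (1984); A. Yu. Smirnov and F. Vissani, hep-ph/9506416.

[8] G. F. Giudice and R. Rattazzi, hep-ph/9704339. See also R. Barbieri, A. Strumia and Z. Berezhiani, hep-ph/9704275.

[9] Z. Tavartkiladze, hep-ph/0610394.

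[10] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B **147**, 277 (1979).

[11] J. L. Hewett and T. G. Rizzo, hep-ph/9708419, which also generates leptoquark couplings by mixing with vector-like fermions.

[12] Y. Aoki, T. Izubuchi, E. Shintani and A. Soni, Phys. Rev. D **96**, 014506 (2017).

[13] A. Takenaka et al. (Super-Kamiokande), Phys. Rev. D **102**, 112011 (2020).

[14] M. T. Grisaru, W. Siegel and M. Roček, Nucl. Phys. B **159**, 429 (1979).

[15] J. Hisano, T. Moroi, K. Tobe and T. Yanagida, Phys. Lett. B **342**, 138 (1995); see also K. S. Babu and S. M. Barr, hep-ph/9306242.

[16] J. Hisano, H. Murayama and T. Yanagida, Nucl. Phys. B **402**, 46 (1993).

[17] L. J. Hall, J. Lykken and S. Weinberg, Phys. Rev. D **27**, 2359 (1983).

[18] S. P. Martin and M. T. Vaughn, Phys. Rev. D **50**, 2282 (1994).
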